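\documentclass[11pt,reqno,a4paper]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\Db}{\bar D}
\newcommand{\mF}{\mathcal F}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Uniqueness of the centrally symmetric mean convex\\ lens--shaped shrinker}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

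\begin{abstract}
We prove that, up to rotations, there is exactly one centrally symmetric lens--shaped cluster of three mean convex surfaces in $\R^3$ that shrinks homothetically by mean curvature. This proves the rotational symmetry conjecture of Baldi, Haus and Mantegazza for centrally symmetric mean convex clusters, and answers their uniqueness question.
\end{abstract}

\section{Introduction}\label{sec:intro}

Clusters of surfaces that move by mean curvature, and meet in threes at angles of $120$ degrees, model the evolution of interfaces between several phases; see \cite{freire1,freire2,SW}. As for a single surface \cite{huisken}, the study of their singularities leads to \emph{shrinkers}, the clusters whose surfaces satisfy
\begin{equation}\label{shr}
H=x\cdot\nu .
\end{equation}
Here $\nu$ is a unit normal, $A=d\nu$ is the shape operator and $H=\operatorname{tr}A$.

A shrinker is \emph{lens--shaped} if it consists of two compact embedded discs $\Sigma_\pm$ and a properly embedded surface $\Sigma_0$ diffeomorphic to $S^1\times[0,\infty)$. The three surfaces are smooth up to their common boundary $\Gamma$, form angles of $120$ degrees along it, and are otherwise disjoint. We call the cluster \emph{mean convex} if each surface has $H\ge0$ for one of its two orientations.

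Baldi, Haus and Mantegazza \cite{BHM} constructed a lens--shaped shrinker of revolution, with $\Sigma_0$ contained in a plane and $\Sigma_\pm$ mirror images across this plane. We call it the \emph{standard lens}. They left two problems open. The first is whether it is the only lens with these symmetries. The second is to classify lens--shaped shrinkers, even when the three surfaces are convex or mean convex; they conjectured that all of them are rotationally symmetric.

The corresponding problem for planar networks was treated by Schn\"urer et al.\ \cite{lens}. For a single closed embedded shrinker in $\R^3$, the round sphere is characterized by mean convexity \cite{huisken,CM} and also by having genus zero \cite{brendle}. Huisken's argument shows that $A/H$ is parallel. This cannot hold on a lens, because the angle condition forces $A/H$ to have a nonzero normal derivative along $\Gamma$. Nor is an explicit formula known for the surface to be characterized. For tori, uniqueness among surfaces of revolution has been obtained only recently \cite{duan,peng}, and an embedded example without rotational symmetry has been found \cite{palasek}.

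We prove the following theorem, in which no rotational symmetry is assumed, and $\Sigma_0$ is not assumed to be flat.

\begin{theorem}\label{thm:main}
Up to rotations of $\R^3$, the standard lens is the only mean convex lens--shaped shrinker that is invariant under $x\mapsto-x$.
\end{theorem}

When $\Sigma_0$ is flat, any rotational symmetry of the triple curve is enough.

\begin{theorem}\label{thm:flat}
Consider a mean convex lens--shaped shrinker with $\Sigma_0$ contained in a plane. If $\Gamma$ is invariant under one nontrivial rotation of this plane about the origin, then the shrinker is the standard lens, up to rotations.
\end{theorem}

\begin{corollary}\label{cor:unique}
There is exactly one lens--shaped shrinker that is rotationally symmetric about the vertical axis and symmetric with respect to the horizontal plane containing $\Sigma_0$.
\end{corollary}

These statements reduce to a free boundary problem for one disc. Let $z=x\cdot e_3$. For a simple closed curve $\Gamma\subset\{z=0\}$, let $n$ be the outer normal in this plane, $T$ the unit tangent, $k$ the curvature (positive for a circle), and $h=x\cdot n$.

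\begin{definition}
A \emph{cap} is a smooth compact embedded disc $\Sigma\subset\R^3$ that satisfies \eqref{shr} with $H\geq0$, whose boundary $\Gamma$ lies in $\{z=0\}$, and whose normal and outer conormal along $\Gamma$ are
\begin{equation}\label{angle}
\nu=\tfrac{\sqrt3}2\,n+\tfrac12\,e_3,\qquad \mu=\tfrac12\,n-\tfrac{\sqrt3}2\,e_3 .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:main}
There is exactly one cap such that
\begin{equation}\label{C1}
\tfrac12|x|^2-\log h^2\le 0.68\qquad\text{on }\Gamma,
\end{equation}
namely the upper disc of the standard lens. Condition \eqref{C1} holds for every cap whose boundary is invariant under a nontrivial rotation about the vertical axis.
\end{proposition}

\emph{Strategy of the proof.}
We show that the Jacobi field generated by the rotations about the vertical axis vanishes. This needs an a priori estimate, and a nondegeneracy result that covers everything the estimate allows.

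In Section~\ref{sec:convex} we write the Codazzi equations as a Cauchy--Riemann equation for the trace--free part of $A/H$, and prove that every cap is strictly convex. In Section~\ref{sec:flux} we find a vector field with nonnegative divergence whose flux through $\Gamma$ depends only on $h/k$. This gives a joint bound for the variance of $h/k$ and for the $L^2$ norm of the trace--free part of $A$. In Section~\ref{sec:pinch} we deduce \eqref{C1} for symmetric curves, and turn \eqref{C1} into a pointwise bound on the whole cap. In Section~\ref{sec:jacobi} we rewrite the Jacobi equation as a first order system and show, by two weighted integral identities, that it has no nonzero solution under this bound. The coefficients of the system contain $\nabla A$, which we do not estimate; these terms are absorbed by the Laplacian of the weight. Section~\ref{sec:ode} treats caps of revolution and concludes.

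Several ingredients have known precedents. The quotient $A/H$ comes from \cite{huisken}, and maximum principles for a curvature quantity corrected by $|x|^2$ are used in \cite{BCD}. Identity \eqref{IM} below is a planar form, with remainder, of the inequality of Ivaki and Milman \cite{IM}; the use of Wirtinger's inequality for $(h^2)'$ goes back to Andrews \cite{andrews}. Lemma~\ref{lem:horm} is a weighted $\bar\pa$ identity of H\"ormander's type \cite{horm}. Cauchy--Riemann operators between tensor bundles were used to bound higher eigenvalues of spheres by Lin, Wang and Xu \cite{LWX}.

\medskip

We do not settle the conjecture for clusters with no symmetry at all, or without mean convexity. Symmetry is used in two places only: to show that $\Sigma_0$ is flat, and to verify \eqref{C1}. All decimal constants below are exact, and the inequalities between them can be checked by hand.

\section{Structure equations and convexity}\label{sec:convex}

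Let $\Sigma$ be a cap, $K$ its Gauss curvature, and $v$ the tangential part of $x$. Then $|x|^2=H^2+|v|^2$, $\nabla v=\mathrm{Id}-HA$ and $\nabla H=Av$. Put $\mL=\Delta-v\cdot\nabla$ and $L=\mL+|A|^2+1$. The operator $L$ is the linearization of \eqref{shr}, and for every $e\in\R^3$ one has the standard identities (see \cite{CM})
\begin{equation}\label{Lid}
LH=2H,\quad L(\nu\cdot e)=\nu\cdot e,\quad L\big((e\times x)\cdot\nu\big)=0,\quad \mL(x\cdot e)=-x\cdot e .
\end{equation}
By \eqref{angle}, along $\Gamma$ we have
\begin{equation}\label{bd}
H=\tfrac{\sqrt3}2h,\quad v\cdot\mu=\tfrac12h,\quad AT=\tfrac{\sqrt3}2kT,\quad \nabla_T\mu=\tfrac12kT,\quad \pa_\mu H=\tfrac1{\sqrt3}A(\mu,\mu)H .
\end{equation}
At a point of $\Gamma$ farthest from the origin, $H>0$. The strong maximum principle and Hopf's lemma then give $H>0$ on all of $\Sigma$, so $h>0$ on $\Gamma$. By Gauss--Bonnet, $\int_\Sigma K=2\pi-\frac12\int_\Gamma k=\pi$.

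We use complex notation. Orient $\Sigma$ so that $(\mu,T)$ is positive. In a positive orthonormal frame, identify a vector $Y$ with $Y_1+iY_2$, and a trace--free symmetric tensor $S$ with $S_{11}+iS_{12}$, so that $S$ acts by $Y\mapsto S\bar Y$. These are sections of the powers $j=1$ and $j=2$ of the complex line bundle $T\Sigma$. The operators $D=\nabla_1+i\nabla_2$ and $\Db=\nabla_1-i\nabla_2$ raise and lower $j$ by one. The gradient of a function $u$ is $Du$, and
\begin{equation}\label{comm}
\dive Y=\re\Db Y,\qquad \dive S=\Db S,\qquad \Db D-D\Db=2jK .
\end{equation}
On $\Gamma$ we always use the frame $(\mu,T)$. There $\nabla_T=\pa_s+ijk/2$, with $s$ the arclength, so
\begin{equation}\label{tang}
D-\Db=2i\pa_s-jk\qquad\text{on }\Gamma .
\end{equation}

Let $q$ be the trace--free tensor $2A/H-\mathrm{Id}$, and set
\[
\beta=|q|,\qquad w=H^2e^{-|x|^2/2},\qquad \omega=\log w .
\]
The principal curvatures are $H(1\pm\beta)/2$, so $4K=H^2(1-\beta^2)$. Where $\beta\ne1$ we also set
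\[
\lambda=-\log|1-\beta^2|,\qquad \tau=\frac{Dq}{1-\beta^2}.
\]

\begin{lemma}\label{lem:struct}
On $\Sigma$ one has
\begin{gather}
\Db v=2-H^2,\qquad Dv=-H^2q,\qquad D\omega=q\bar v,\qquad \Db q=\tfrac12(1-\beta^2)v,\label{s1}\\
\Delta\omega=\tfrac12(1-\beta^2)|v|^2-\beta^2H^2,\qquad
\Delta\beta^2+\nabla\omega\cdot\nabla\beta^2=|Dq|^2+\tfrac14(1-\beta^2)^2|v|^2 .\label{s2}
\end{gather}
Where $\beta\neq1$,
\begin{equation}\label{s3}
D\lambda=\bar q\tau+\tfrac12q\bar v,\qquad \Delta\lambda=|\tau|^2+\tfrac14(1-2\beta^2)|v|^2 .
\end{equation}
On $\Gamma$, $q=1-2k/h$ is real, and
\begin{equation}\label{s4}
\pa_\mu\omega=\tfrac12hq,\qquad \pa_\mu\beta^2=\tfrac12hq(1-q)^2,\qquad
\pa_\mu\lambda=\tfrac12hq\,\frac{1-q}{1+q}\quad(\beta\ne1).
\end{equation}
\end{lemma}

\begin{proof}
The formulas for $\nabla v$ and $\nabla H$ give the first two identities and $D\log H=\frac12(v+q\bar v)$, hence the third. The Codazzi equation $\dive A=\nabla H$ reads $\Db(Hq)=DH$, which gives the fourth. Then $\Delta\omega=\Db(q\bar v)$ is as stated. Next, using \eqref{comm},
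\[
D\beta^2=\bar q\,Dq+\tfrac12(1-\beta^2)q\bar v,\qquad
\Db Dq=D\Db q+4Kq=2Kq-\tfrac12v\,D\beta^2 .
\]
Applying $\Db$ to the first of these formulas, we get
\[
\Delta\beta^2=|Dq|^2+2K\beta^2-\nabla\omega\cdot\nabla\beta^2+\tfrac12(1-\beta^2)\Delta\omega,
\]
which completes \eqref{s2}. The same two formulas give $D\lambda$ and $\Db\tau=q(|\tau|^2+\frac12H^2-\frac14|v|^2)$. Therefore
\begin{equation}\label{s5}
\Delta(\lambda-\tfrac12\omega)=\Db(\bar q\tau)=|\tau|^2+\tfrac14\beta^2(2H^2-|v|^2),
\end{equation}
and \eqref{s3} follows. On $\Gamma$ the value of $q$ is read from \eqref{bd}. The real part of $\Db q=\nabla_\mu q-i\nabla_Tq$ gives
\[
\re\nabla_\mu q=\tfrac14h(1-q^2)-kq=\tfrac14h(1-q)^2,
\]
and \eqref{s4} follows.
\end{proof}

\begin{lemma}\label{lem:convex}
Every cap has $\beta<1$. Hence $\Gamma$ is strictly convex, $R:=h/k>1$ on $\Gamma$, and $\nu$ is a diffeomorphism of $\Sigma$ onto $S^2\cap\{\nu_3\ge\frac12\}$.
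\end{lemma}

\begin{proof}
Suppose that $\{\beta>1\}$ is not empty. On this set consider
\[
P=\frac2{1-\beta}+2\log(\beta-1)-\omega,\qquad c=\frac{1+\beta}{1-\beta}.
\]
Then $\nabla P=c\nabla\lambda-\nabla\omega$ and $\nabla c=(c/\beta)\nabla\lambda$. Since $P\to-\infty$ as $\beta\to1^+$, the function $P$ has a maximum point. On $\Gamma$, \eqref{s4} gives $\pa_\mu P=0$ if $q=\beta$, and $\pa_\mu P=-\frac12h\beta(c^2-1)<0$ if $q=-\beta$. The second case cannot occur at a maximum. So, whether or not the maximum point lies on $\Gamma$, there $\nabla P=0$ and $\Delta P\le0$. But $\nabla P=0$ gives $\bar q\tau=(\frac1c-\frac12)q\bar v$, and then
\[
\Delta P=\Big[c\Big(\frac1c-\frac12\Big)^2+\frac c4(1-2\beta^2)+\frac\beta c-\frac{1-\beta^2}2\Big]|v|^2+\beta^2H^2=\beta^2|x|^2>0 .
\]
Thus $\beta\le1$. By \eqref{s4}, $\pa_\mu\beta^2\le0$ at boundary points where $\beta=1$. If $\beta=1$ somewhere, then \eqref{s2}, the strong maximum principle and Hopf's lemma force $\beta\equiv1$, contradicting $\int_\Sigma K=\pi$.

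So $A>0$ and $0<k/h<1$. The Gauss map is a local diffeomorphism, maps $\Gamma$ bijectively onto $\{\nu_3=\frac12\}$, and has $\pa_\mu\nu_3<0$. The number of preimages is therefore constant on each side of this circle, and larger by one on the upper side. The upper side has area $\pi=\int_\Sigma K$, so the two numbers are one and zero.
\end{proof}

\section{An integral estimate for the boundary curve}\label{sec:flux}

We parametrize $\Gamma$ by the angle $\varphi$ of its normal $n$. In this section and the next, a prime on a function of $\varphi$ denotes $d/d\varphi$, and $\la\cdot\ra$ is the mean over $[0,2\pi]$. Then $h$ is the support function of $\Gamma$, and
\[
R=h(h+h''),\qquad |x|^2=h^2+h'^2,\qquad h\,ds=R\,d\varphi,\qquad q=1-2/R .
\]
We set
\[
m=\la R\ra,\qquad V=\la R^2\ra-m^2,\qquad E=\frac1\pi\int_\Sigma\beta^2H^2 .
\]
The area enclosed by $\Gamma$ is $\pi m$.

\begin{lemma}\label{lem:G}
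Let $t=\beta^2/(1-\beta^2)$ and $G=2t-\lambda+\beta^2-\omega$. Then $\dive(e^{2t}\nabla G)\ge\beta^2H^2$.
\end{lemma}

\begin{proof}
We have $\nabla t=(1+t)\nabla\lambda$ and $\nabla G=g\nabla\lambda-\nabla\omega$, where $g=1+2t+(1+t)^{-1}$. With $\dot g=dg/dt$,
\[
e^{-2t}\dive(e^{2t}\nabla G)=g\Delta\lambda-\Delta\omega+(1+t)\big[(\dot g+2g)|\nabla\lambda|^2-2\nabla\lambda\cdot\nabla\omega\big].
\]
By Lemma~\ref{lem:struct} this is a continuous function of $(q,v,\tau,H)$, so it suffices to bound that function when $q\bar v\ne0$. Write $D\lambda=\frac12\xi q\bar v$ with $\xi\in\mathbb C$. Then $|\tau|=\frac12|\xi-1||v|$, and the expression becomes
\[
\beta^2H^2+\tfrac14|v|^2\big(c_2|\xi|^2-2c_1\re\xi+c_0\big),
\]
where
\begin{gather*}
c_2=g+t\dot g+2tg=\frac{2+10t+19t^2+14t^3+4t^4}{(1+t)^2},\\
c_1=g+2t=\frac{2+7t+9t^2+4t^3}{(1+t)^2},\qquad
c_0=\frac{2(g-1)}{1+t}=\frac{2+4t+4t^2}{(1+t)^2}.
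\end{gather*}
Since $c_0c_2-c_1^2=(t^2+2t^3+3t^4)/(1+t)^4\ge0$ and $e^{2t}\ge1$, the lemma follows.
\end{proof}

On $\Gamma$ put $y=R-2>-1$, so that $t=y^2/(4+4y)$. By \eqref{s4},
\begin{equation}\label{flux}
e^{2t}\pa_\mu G\,ds=-\tfrac12\mF\,d\varphi,\qquad \mF=e^{2t}\,y\,\Theta(y),
\end{equation}
where
\[
\Theta(y)=1-\frac g{1+y}=\frac12-\frac1{2(1+y)^2}-\frac4{(2+y)^2}=\frac{p(y)}{2(1+y)^2(2+y)^2}
\]
and $p(y)=y^4+6y^3+4y^2-8y-8$. The function $\Theta$ is increasing, and its zero $y_0$ lies in $(1,1.2)$.

\begin{lemma}\label{lem:budget}
Every cap satisfies
\begin{equation}\label{budget}
\tfrac52E+V+(m-\tfrac52)^2\le\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:G} and \eqref{flux} give $E+\la\mF\ra\le0$. It is therefore enough to prove that $\mF\ge\frac25(R-\frac52)^2-\frac15$, that is,
\begin{equation}\label{Fq}
10\mF\ge4y^2-4y-1\qquad\text{for all }y>-1 .
\end{equation}
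If $y\le0$, then $\Theta\le\Theta(0)=-1$, so $\mF\ge|y|$ and \eqref{Fq} holds.

If $0\le y\le y_0$, then $y\Theta\le0$, and we use $e^{2t}\le\frac{1+t}{1-t}=\frac{(2+y)^2}{4+4y-y^2}$. Now \eqref{Fq} follows from
\begin{multline*}
5y\,p(y)-(1+y)^2(4+4y-y^2)(4y^2-4y-1)\\
=(2-3y-2y^2+2y^3)^2+y^2\big(1+(1-y)^2+y^3\big)\geq0 .
\end{multline*}

If $y\ge y_0$, we use $e^{2t}\ge1+2t+2t^2=\frac{(1+y)^4+6(1+y)^2+1}{8(1+y)^2}$. With $u=y-1>0$, \eqref{Fq} follows from
\begin{multline*}
5y\,p(y)\big((1+y)^4+6(1+y)^2+1\big)-8(1+y)^4(2+y)^2(4y^2-4y-1)\\
=127+549u+756u^2+268u^3+194u^4+654u^5+668u^6+300u^7+63u^8+5u^9,
\end{multline*}
which is positive.
\end{proof}

\section{Pointwise estimates}\label{sec:pinch}

We first bound the isoperimetric deficit $I=\la h\ra^2-m\geq0$ of $\Gamma$ and the Fourier coefficients $f_j$ of $f=h^2=\sum_jf_je^{ij\varphi}$.

\begin{lemma}\label{lem:three}
Every cap satisfies
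\begin{equation}\label{three}
I\le\tfrac13mE,\qquad \tfrac12\sum_{j\ge1}j^2(j^2-4)|f_j|^2\le V .
\end{equation}
If $\Gamma$ is invariant under a nontrivial rotation about the origin, then also $mI\le V$.
\end{lemma}

\begin{proof}
Projecting on $\{z=0\}$, and integrating $\Delta z=-H\nu_3$, we find
\[
\int_\Sigma\nu_3=\pi m,\qquad \int_\Sigma H\nu_3=\tfrac{\sqrt3}2|\Gamma|=\sqrt3\,\pi\la h\ra .
\]
Since $H^2=4K+\beta^2H^2$, Lemma~\ref{lem:convex} gives $\int_\Sigma H^2\nu_3\le3\pi+\pi E$. By Cauchy--Schwarz, $3\la h\ra^2\le m(3+E)$, which is the first inequality.

Next, $R=f+\frac12f''-h'^2$ and $R-|x|^2=\frac12f''-2h'^2$. Multiplying, and using $fh'^2=\frac14f'^2$ and $\la f''h'^2\ra=\frac43\la h'^4\ra$, we obtain
\begin{equation}\label{IM}
\la R^2\ra-\la R|x|^2\ra=\la\tfrac14f''^2-f'^2\ra .
\end{equation}
If $\alpha$ is the polar angle of $x$, then $R\,d\varphi=|x|^2d\alpha$. Hence $\la R|x|^2\ra\ge m^2$ by Cauchy--Schwarz, and the second inequality follows.

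Finally, the Blaschke--Santal\'o inequality \cite[Section 10.5]{schneider} says that, for a planar convex body with centroid at the origin, the product of its area and the area of its polar body is at most $\pi^2$. Under the symmetry assumption it gives $\la h^{-2}\ra\le1/m$. Thus
\[
m+I=\la h\ra^2=\la R/h\ra^2\le\la R^2\ra\la h^{-2}\ra\le m+V/m. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:C1}
If $\Gamma$ is invariant under a nontrivial rotation about the origin, then \eqref{C1} holds.
\end{lemma}

\begin{proof}
Let $\delta=m-\frac52$ and $\sigma=\sqrt{mI}\le\sqrt V$. By \eqref{budget} and \eqref{three}, $7.5\,I/m+V+\delta^2\le\frac12$. Hence $1.79\le m\le3.21$ and $(7.5/m+m)I\le\frac12$. It follows that
\begin{equation}\label{nums}
0.72\,\sigma^2+V\le\tfrac12-\delta^2,\qquad I\le0.092,\qquad I/m\le0.047 .
\end{equation}
Let $h_j$ be the Fourier coefficients of $h$. By symmetry $h_1=f_1=0$. Since $I=2\sum_{j\ge2}(j^2-1)|h_j|^2$, we have $f_0-m=\la h'^2\ra\le\frac43I$. So
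\[
c:=f_0-\delta\in[2.5,\,2.63].
\]

Let $\rho=\big((f-f_0)^2+\frac14f'^2\big)^{1/2}$. Projecting the vector $(f-f_0,\frac12f')$ on an arbitrary unit vector, we see that $\rho\le\sum_{j\ge2}j|f_j|$. We claim that
\begin{equation}\label{rho}
\rho^2\le3.24\,(\tfrac12-\delta^2).
\end{equation}
If the angle of the rotation is not $\pi$, then $f_2=0$. Since $\sum_{j\ge3}(j^2-4)^{-1}=\frac{25}{48}$, \eqref{three} gives $\rho^2\le\frac{25}{24}V$, and \eqref{rho} holds.

If the angle is $\pi$, only even $j$ occur. The sum of $(j^2-4)^{-1}$ over even $j\ge4$ is $\frac3{16}$, so $\sum_{j\ge4}j|f_j|\le\sqrt{3V/8}\le0.62\sqrt V$. Moreover,
\[
f_2=2h_0h_2+2\sum_{j\ge2}h_{j+2}h_{-j},\qquad h_0^2=m+I,\qquad \sum_{j\ge2}|h_j|^2\le\frac I6,\qquad\sum_{j\ge4}|h_j|^2\le\frac I{30}.
\]
By \eqref{nums}, $2|f_2|\le\sqrt{\frac83(m+I)I}+0.3\,I\le1.74\,\sigma$. As $\sigma\le\sqrt V$, we get $\rho\le\sigma+1.36\sqrt V$. Now \eqref{rho} follows from \eqref{nums} and Cauchy--Schwarz, because $1/0.72+1.36^2<3.24$.

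Since $f-c=\delta+(f-f_0)$, Cauchy--Schwarz and \eqref{rho} give
\[
(f-c)^2\le4.24\Big(\delta^2+\frac{(f-f_0)^2}{3.24}\Big)\le4.24\Big(\frac12-\frac{f'^2/4}{3.24}\Big).
\]
Thus $f<4.1$ and $\frac14f'^2\le1.62-0.764(f-c)^2$. Recalling that $|x|^2=f+f'^2/(4f)$, we obtain
\[
2f\big(0.68-\tfrac12|x|^2+\log f\big)\ge\Phi(f):=2f\log f+1.36f-f^2+0.764(f-c)^2-1.62 .
\]
For $c\in[2.5,2.63]$, the derivative $\Phi_f(c)=2\log c+3.36-2c$ lies in $(0,0.2)$, and $\Phi(c)\ge0.11$. The second derivative $\Phi_{ff}=2/f-0.472$ is positive for $f<4.1$ and exceeds $\frac14$ for $f\le c$. So $\Phi\ge0.11$ on $[c,4.1]$, and $\Phi\ge0.11-2(0.2)^2>0$ on $(0,c]$.
\end{proof}

The next lemma carries the estimate from $\Gamma$ to $\Sigma$. It needs no symmetry.

\begin{lemma}\label{lem:pinch}
If a cap satisfies \eqref{C1}, then
\begin{equation}\label{pinch}
|v|^2\le2H^2\qquad\text{and}\qquad(1-\beta^2)^2\,w\ge0.3\qquad\text{on }\Sigma .
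\end{equation}
\end{lemma}

\begin{proof}
By \eqref{C1} and \eqref{bd}, $w\ge w_*:=\frac34e^{-0.68}>0.3799$ on $\Gamma$. By Lemma~\ref{lem:G}, $G$ attains its maximum at a point of $\Gamma$. There $\mF\le0$ by \eqref{flux}, so $0\le y\le1.2$ and $2t\le0.33$. Since $\beta^2\le\lambda\le t$, we have $-\omega\le G\le2t-\omega$ on $\Sigma$. Therefore $w\ge e^{-0.33}w_*>\frac14$ everywhere. At a point with $|v|^2>2H^2$ we would have $w\le H^2e^{-3H^2/2}\le\frac2{3e}<\frac14$. This proves the first inequality.

By \eqref{s5}, $2\lambda-\omega$ is now subharmonic, so it attains its maximum on $\Gamma$. At that point \eqref{s4} gives $q(1-3q)\ge0$, so $\beta\le\frac13$. Hence $(1-\beta^2)^2w\ge\frac{64}{81}w_*>0.3$ on $\Sigma$.
\end{proof}

\section{Nonexistence of Jacobi fields}\label{sec:jacobi}

Consider the problem
\begin{equation}\label{neu}
\Delta\psi+\nabla\omega\cdot\nabla\psi+2\psi=0\quad\text{on }\Sigma,\qquad\pa_\mu\psi=0\quad\text{on }\Gamma .
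\end{equation}
Since $LH=2H$, the interior equation is equivalent to $L(H\psi)=0$. We shall prove that $\psi=0$ whenever \eqref{pinch} holds. Given a solution $\psi$, define vector fields $X,Z,W$ and trace--free tensors $M,Q$ by
\[
X=D\psi,\qquad Z=X-q\bar X=\tfrac12(1-\beta^2)W,\qquad DW=-vX-2M,\qquad Q=(1-\beta^2)M .
\]
Note that $X=\frac12(W+q\bar W)$.

\begin{lemma}\label{lem:CR}
On $\Sigma$ one has
\begin{equation}\label{CR}
\Db Q+\tfrac12\bar qv\,Q=Z-\tau\bar Q .
\end{equation}
On $\Gamma$, $Q$ is real and $Z$ is purely imaginary. With $\varrho=He^{\lambda+|x|^2/10}$,
\begin{equation}\label{pair}
\int_\Sigma\varrho\,\Big\{|Z|^2-|Q|^2+\re\Big(\tfrac15\bar vQ\bar Z-(\tau+\tfrac12qv)\bar Q\bar Z\Big)\Big\}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{neu} reads $2\Db X=-4\psi-\bar qvX-q\bar v\bar X$. On the other hand, \eqref{s1} gives $2\Db X=\Db W+v\bar Z+q\overline{DW}$. Hence
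\begin{equation}\label{DbW}
\Db W=-4\psi-v\bar X+2q\bar M .
\end{equation}
Differentiating once more,
\begin{align*}
\Db DW&=-(2-H^2)X-v\Delta\psi-2\Db M,\\
D\Db W&=-4X+H^2q\bar X-v\Delta\psi+2\tau\bar Q+2q\,\overline{\Db M}.
\end{align*}
By \eqref{comm}, the difference of these expressions is $2KW=H^2Z$. Thus $\Db M+q\,\overline{\Db M}=X-\tau\bar Q$. Subtracting $q$ times the conjugate equation, we get
\[
(1-\beta^2)\Db M=Z-\tau\bar Q+q\bar\tau Q .
\]
Since $\Db Q=(1-\beta^2)\Db M-Q\,\Db\lambda$, equation \eqref{CR} follows from \eqref{s3}.

On $\Gamma$ we have $X=i\psi_s$ and $W=ih\psi_s/k$, so $Z$ is purely imaginary. By \eqref{tang} and \eqref{DbW},
\[
2i\pa_sW-kW=-v(X-\bar X)+4\psi-2M-2q\bar M .
\]
The imaginary part reads $-h\psi_s=-h\psi_s-2(1-q)\im M$. So $M$ and $Q$ are real.

It follows that the vector field $\varrho\,Q\bar Z=\frac12He^{|x|^2/10}Q\bar W$ is tangent to $\Gamma$. Its divergence is
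\[
\tfrac12He^{|x|^2/10}\re\Big[\big(\tfrac12\bar v+\tfrac12\bar qv+\tfrac15\bar v\big)Q\bar W+\bar W\,\Db Q-Q\big(\bar v\bar X+2\bar M\big)\Big].
\]
Inserting \eqref{CR} and $\bar X=\frac12(\bar W+\bar qW)$, we find the integrand of \eqref{pair}.
\end{proof}

\begin{lemma}\label{lem:horm}
Let $S$ be a trace--free symmetric tensor that is real on $\Gamma$, and let $\chi$ be a smooth function with $\pa_\mu\chi\le2k$ on $\Gamma$. Then
\[
\int_\Sigma e^\chi(4K+\Delta\chi)|S|^2\le\int_\Sigma e^\chi|\Db S|^2 .
\]
\end{lemma}

\begin{proof}
Put $D_\chi=e^{-\chi}De^\chi$ and $Y=e^\chi(S\,\overline{\Db S}-\bar S\,D_\chi S)$. By \eqref{comm}, $(\Db D_\chi-D_\chi\Db)S=(4K+\Delta\chi)S$, so
\[
\dive Y=e^\chi\big(|\Db S|^2-|D_\chi S|^2-(4K+\Delta\chi)|S|^2\big).
\]
On $\Gamma$, \eqref{tang} gives $Y\cdot\mu=\re Y=e^\chi(2k-\pa_\mu\chi)S^2\ge0$. The divergence theorem concludes the proof.
\end{proof}

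For the rest of this section we assume \eqref{pinch}. Set
\[
d=\omega-2\lambda-\log0.3\ge0,\qquad N=|v|^2+2d+4\lambda=2\log(H^2/0.3)-H^2 .
\]
As a function of $H^2$, $N$ is concave. Its tangent lines at $H^2=\frac23,\frac54,2$ give
\begin{equation}\label{Nb}
0\le N\le\min\{2H^2-0.4,\ \ 0.6H^2+0.86,\ \ 1.8\}.
\end{equation}
In particular $\lambda\le0.45$, $d\le0.9$ and $\beta<0.61$. Define
\begin{gather*}
\kappa=1.45-0.5\,\lambda+0.3\,d\in[1.225,\,1.72],\qquad
B(\kappa)=1-\Big(1+\frac\kappa{1.1}\Big)\Big(\frac2\kappa-1\Big)^2,\\
\mK=1.4+\big(0.3-\tfrac13\beta^2\big)H^2+\big(0.07-\tfrac12\beta^2\big)|v|^2 .
\end{gather*}
The function $\kappa$ will be the ratio of the weights in the two integral identities. We need the following elementary inequality.

\begin{lemma}\label{lem:num}
On $\Sigma$ one has $B(\kappa)>0$ and $\mK-\kappa>(\frac15+\frac12\beta)^2|v|^2/B(\kappa)$.
\end{lemma}

\begin{proof}
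Since $1-B=(2/\kappa-1)^2+(4/\kappa-4+\kappa)/1.1$, the function $B$ is increasing and concave on $(0,2]$. So $B(\kappa)\ge B_0(\lambda):=B(1.45-0.5\lambda)\ge B(1.225)>0$. We also have $(\frac15+\frac12\beta)^2\le0.08+\frac12\beta^2$ and $\beta^2=1-e^{-\lambda}\le0.8\lambda+0.022$. Hence it suffices to prove that
\begin{equation}\label{goal}
\alpha(\lambda)|v|^2+0.3\,d<0.5\lambda-0.05+(0.292-0.267\lambda)H^2,
\end{equation}
where
\[
\alpha(\lambda)=\frac{0.091+0.4\lambda}{B_0(\lambda)}+0.4\lambda-0.059 .
\]
The function $1/B_0$ is positive, increasing and convex on $[0,0.45]$, so $\alpha$ is convex there. Direct evaluation gives
\[
\begin{array}{c|ccccc}
\lambda&0&0.1&0.2&0.3&0.45\\\hline
B_0\ge&0.666&0.582&0.483&0.367&0.154\\
\alpha\le&0.15&0.21&0.38&0.64&1.9
\end{array}
\]
Let $\ell(\lambda)$ be the piecewise linear interpolation of the last row. Then $\ell\ge\max\{\alpha,0.15\}$, so the left side of \eqref{goal} is at most $\ell(\lambda)(N-4\lambda)$.

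After this replacement, the inequality is affine in $(H^2,N)$ for fixed $\lambda$, and it improves as $H^2$ grows. By \eqref{Nb}, it is enough to check it at the three points $(H^2,N)=(0.2,0)$, $(0.9,1.4)$ and $(1.56,1.8)$. At the first point the left side is nonpositive and the right side is positive. At the other two points it follows from the positivity of
\[
P_1=0.212+0.25\lambda-\ell(\lambda)(1.4-4\lambda),\qquad P_2=0.405+0.08\lambda-\ell(\lambda)(1.8-4\lambda).
\]
On the four intervals these functions are
\[
\begin{array}{c|c|c}
\ell&P_1&P_2\\\hline
0.6\lambda+0.15&2.4\lambda^2+0.01\lambda+0.002&2.4\lambda^2-0.4\lambda+0.135\\
1.7\lambda+0.04&6.8\lambda^2-1.97\lambda+0.156&6.8\lambda^2-2.82\lambda+0.333\\
2.6\lambda-0.14&10.4\lambda^2-3.95\lambda+0.408&10.4\lambda^2-5.16\lambda+0.657\\
8.4\lambda-1.88&33.6\lambda^2-19.03\lambda+2.844&33.6\lambda^2-22.56\lambda+3.789
\end{array}
\]
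and all eight discriminants are negative.
\end{proof}

\begin{lemma}\label{lem:nondeg}
If a cap satisfies \eqref{pinch}, then the only solution of \eqref{neu} is $\psi=0$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:horm} with
\[
S=\sqrt w\,Q,\qquad \chi=\log\frac{\varrho}{\kappa w}=\lambda-\tfrac12\omega+0.35|x|^2-\log\kappa .
\]
Note that $\nabla\kappa=-1.1\nabla\lambda+0.3\nabla\omega$. On $\Gamma$ we have $2k=h(1-q)$, and \eqref{s4} gives
\[
2k-\pa_\mu\chi=\frac h2\Big[1.3-\Big(1.5-\frac{0.3}\kappa\Big)q-\Big(1+\frac{1.1}\kappa\Big)\frac{q(1-q)}{1+q}\Big].
\]
The bracket is positive if $q\le0$. If $0<q<0.61$, it exceeds $1.3-1.5\cdot0.61-2\cdot0.18>0$, since $q(1-q)/(1+q)\le3-2\sqrt2<0.18$. So the lemma applies.

By \eqref{s3} and \eqref{s5},
\[
-\Delta\kappa=1.1|\tau|^2+0.15\,\beta^2(2H^2-|v|^2)+\tfrac18(1-2\beta^2)|v|^2,
\]
and all three terms are nonnegative. Moreover, by \eqref{s5} and $-\Delta\log\kappa\ge-\Delta\kappa/\kappa$,
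\[
4K+\Delta\chi\ge|\tau|^2+1.4+\big(0.3-\tfrac12\beta^2\big)H^2-\tfrac14\beta^2|v|^2-\frac{\Delta\kappa}\kappa
\ge\Big(1+\frac{1.1}\kappa\Big)|\tau|^2+\mK,
\]
where we used $1/\kappa\ge0.56$ in the last step. By \eqref{CR}, $\Db S=\sqrt w\,(Z-\tau\bar Q)$. Hence Lemma~\ref{lem:horm} gives
\[
\int_\Sigma\frac\varrho\kappa\Big\{\Big(\mK+\frac{1.1}\kappa|\tau|^2\Big)|Q|^2-|Z|^2+2\re(\tau\bar Q\bar Z)\Big\}\le0 .
\]
Adding \eqref{pair}, we obtain
\begin{equation}\label{final}
\int_\Sigma\frac\varrho\kappa\Big\{C_1|Q|^2-C_2|Q||Z|+(\kappa-1)|Z|^2\Big\}\le0,
\end{equation}
with
\[
C_1=\mK-\kappa+\frac{1.1}\kappa|\tau|^2,\qquad C_2=(2-\kappa)|\tau|+\kappa\big(\tfrac15+\tfrac12\beta\big)|v| .
\]
By Lemma~\ref{lem:num} and Cauchy--Schwarz, $C_1>0$ and
\[
\frac{C_2^2}{C_1}\le\frac{\kappa(2-\kappa)^2}{1.1}+\frac{\kappa^2(\frac15+\frac12\beta)^2|v|^2}{\mK-\kappa}
<\frac{\kappa(2-\kappa)^2}{1.1}+\kappa^2B(\kappa)=4(\kappa-1).
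\]
So the quadratic form in \eqref{final} is positive definite at every point. Therefore $Z=0$, the function $\psi$ is constant, and \eqref{neu} gives $\psi=0$.
\end{proof}

\begin{corollary}\label{cor:rot}
A cap that satisfies \eqref{C1} is rotationally symmetric about the vertical axis.
\end{corollary}

\begin{proof}
Let $\phi=(e_3\times x)\cdot\nu$, so that $L\phi=0$. On $\Gamma$, by \eqref{angle},
\[
\pa_\mu\phi=A(\mu,\mu)\,(e_3\times x)\cdot\mu=\tfrac1{\sqrt3}A(\mu,\mu)\,\phi .
\]
Comparing with \eqref{bd}, we see that $\phi/H$ solves \eqref{neu}. By Lemmas~\ref{lem:pinch} and~\ref{lem:nondeg}, $\phi=0$. So $e_3\times x$ is tangent to $\Sigma$ and, by \eqref{angle}, also to $\Gamma$.
\end{proof}

\section{Uniqueness among surfaces of revolution}\label{sec:ode}

We describe a disc of revolution by its profile $(r(s),z(s))$, where $s$ is the arclength from the axis and now $'=d/ds$. Write $r'=\cos\vartheta$, $z'=-\sin\vartheta$ and $\nu=(\sin\vartheta,\cos\vartheta)$. Equation \eqref{shr} becomes
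\begin{equation}\label{ode}
H=\vartheta'+\frac{\sin\vartheta}r=r\sin\vartheta+z\cos\vartheta,\qquad r(0)=\vartheta(0)=0,\quad z(0)=a .
\end{equation}
For every $a>0$ this problem has a unique solution \cite[Section~2]{BHM}. Near the axis, its graph function is obtained there in $C^2$ as the fixed point of a contraction that is polynomial in the unknown and in $a$. So the solution depends smoothly on $a$.

Put $\gamma=e^{-(r^2+z^2)/2}$ and $p=r\cos\vartheta-z\sin\vartheta$. From $H'=p\vartheta'$ and $\gamma'=-p\gamma$ we get
\begin{equation}\label{odeid}
(r\gamma H)'=\gamma z,\qquad (r\gamma\vartheta')'=\frac{\gamma\sin\vartheta\cos\vartheta}r ;
\end{equation}
both identities appear, in integral form, in \cite[Section~5]{BHM}. Since $\vartheta'(0)=a/2$, the function $r\gamma\vartheta'$ is positive and increasing as long as $\vartheta<\pi/2$. As $r\gamma\le1$, the angle $\vartheta$ increases until it reaches $\pi/3$ at some finite $s_a$, with $\vartheta'(s_a)>0$. Thus $\zeta(a):=z(s_a)$ is a $C^1$ function on $(0,\infty)$. By Lemma~\ref{lem:convex}, the caps of revolution correspond exactly to the zeros of $\zeta$.

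\begin{lemma}\label{lem:ode}
If $\zeta(a)=0$, then $d\zeta/da>0$. Hence there is at most one cap of revolution.
\end{lemma}

\begin{proof}
Let $\phi=\pa_a(r,z)\cdot\nu$, so that $L\phi=0$, $\phi(0)=1$ and $\phi'(0)=0$. At fixed $\vartheta$, the derivative of the point $(r,z)$ with respect to $a$ is $\phi\nu+(\phi'/\vartheta')(r',z')$. So $d\zeta/da$ has the sign of $F(s_a)$, where
\[
F=r\gamma\big((\sin\vartheta)'\phi-\phi'\sin\vartheta\big).
\]
We compare $F$ with
\[
U=r\gamma\big((z\cos\vartheta)'\phi-\phi'z\cos\vartheta\big).
\]
By \eqref{Lid}, $L(\sin\vartheta)=(1+r^{-2})\sin\vartheta$ and $L(z\cos\vartheta)=2\vartheta'\sin^2\vartheta$. Therefore $F(0)=U(0)=0$ and
\[
F'=r\gamma(1+r^{-2})\,\phi\sin\vartheta,\qquad U'=JF',\qquad J:=\frac{2r^2\vartheta'\sin\vartheta}{1+r^2}.
\]

We claim that $J'>0$ on $(0,s_a]$. With $\xi=r\vartheta'/\sin\vartheta>0$, \eqref{odeid} gives
\[
\frac{J'}J=p+\frac{\cos\vartheta}r\Big(\xi+\frac1\xi-1+\frac2{1+r^2}\Big)>p+\frac{\cos\vartheta}r\ge2\cos\vartheta-z\sin\vartheta .
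\]
The cap satisfies \eqref{pinch}, by Lemmas~\ref{lem:C1} and~\ref{lem:pinch}. Hence $H(1-\beta^2)\ge\sqrt{0.3}$ and $\beta<0.61$, so $\vartheta'\ge\frac12H(1-\beta)>\frac16$. Integrating from the boundary, we find $0\le z\le6(\cos\vartheta-\frac12)\le3\cos^2\vartheta$. Thus $z\sin\vartheta\le\frac32\cos\vartheta$, and the claim follows.

Now $F>0$ for small $s>0$. Suppose that it has a first zero $s_1\in(0,s_a]$. Integration by parts gives $U(s_1)=-\int_0^{s_1}J'F\,ds<0$. On the other hand, $F'(s_1)\le0$ gives $\phi(s_1)\le0$, and $F(s_1)=0$ gives
\[
U(s_1)=-r\gamma\phi\Big(\sin\vartheta\cos\vartheta+\frac{z\vartheta'}{\sin\vartheta}\Big)\ge0 .
\]
This contradiction shows that $F(s_a)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The upper disc of the standard lens lies in $\{z\ge0\}$, so it has $H>0$ by \eqref{odeid}, and it is a cap. The second assertion is Lemma~\ref{lem:C1}, and it applies in particular to this cap. Any cap satisfying \eqref{C1} is a surface of revolution by Corollary~\ref{cor:rot}, and so coincides with this one by Lemma~\ref{lem:ode}.
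\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat} and Corollary~\ref{cor:unique}]
By \eqref{shr}, the plane of $\Sigma_0$ contains the origin, and we may take it to be $\{z=0\}$. Then $\Sigma_0$ is the exterior of $\Gamma$ in this plane, and the outer conormals of the discs are $\frac12n\mp\frac{\sqrt3}2e_3$. After a reflection of one of them, both discs satisfy \eqref{angle}. With this orientation $H>0$ at a point of $\Gamma$ farthest from the origin, so mean convexity gives $H\ge0$. Thus both discs are caps, and Proposition~\ref{prop:main} proves the theorem.

In the situation of the corollary, the discs are mirror images and meet only along $\Gamma$, so their interiors avoid $\{z=0\}$. By \eqref{odeid} the cluster is mean convex, and the argument just given applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The standard lens is centrally symmetric and, as we saw, mean convex. Conversely, suppose that a mean convex lens--shaped shrinker is invariant under $x\mapsto-x$. This map preserves $\Gamma$ and $\Sigma_0$. The origin is not on $\Gamma$, because three half--planes at $120$ degrees do not form a centrally symmetric set. If the map preserved each disc, both discs would contain the origin by Brouwer's theorem, which is impossible. So it exchanges them, and their outer conormals satisfy $\mu_\pm(-x)=-\mu_\mp(x)$.

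Orient $\Sigma_0$ by the normal $\nu_0$ that equals $(\mu_+-\mu_-)/\sqrt3$ along $\Gamma$. Then $\nu_0(-x)=\nu_0(x)$ on $\Gamma$, and hence on the connected surface $\Sigma_0$. So the mean curvature $x\cdot\nu_0$ of $\Sigma_0$ is an odd function. As it does not change sign, it vanishes. Differentiating $x\cdot\nu_0=0$ gives $Ax=0$, and since $A$ is trace--free, $A=0$ on $\Sigma_0$. Thus $\Sigma_0$ lies in a plane through the origin. In this plane $x\mapsto-x$ is a nontrivial rotation, and Theorem~\ref{thm:flat} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{andrews} B.~Andrews, \emph{Classification of limiting shapes for isotropic curve flows}, J. Amer. Math. Soc. \textbf{16} (2003), 443--459.

\bibitem{BHM} P.~Baldi, E.~Haus and C.~Mantegazza, \emph{Existence of a lens--shaped cluster of surfaces self--shrinking by mean curvature}, arXiv:1811.07822.

\bibitem{brendle} S.~Brendle, \emph{Embedded self-similar shrinkers of genus 0}, Ann. of Math. \textbf{183} (2016), 715--728.

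\bibitem{BCD} S.~Brendle, K.~Choi and P.~Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017), 1--16.

\bibitem{CM} T.~H. Colding and W.~P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. \textbf{175} (2012), 755--833.

\bibitem{duan} X.~Duan, \emph{Uniqueness of the embedded self-shrinking torus of revolution in $\R^3$}, arXiv:2612.01802.

\bibitem{freire1} A.~Freire, \emph{Mean curvature motion of graphs with constant contact angle at a free boundary}, Anal. PDE \textbf{3} (2010), 359--407.

\bibitem{freire2} A.~Freire, \emph{Mean curvature motion of triple junctions of graphs in two dimensions}, Comm. Partial Differential Equations \textbf{35} (2010), 302--327.

\bibitem{horm} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

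\bibitem{huisken} G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{IM} M.~N. Ivaki and E.~Milman, \emph{Uniqueness of solutions to a class of isotropic curvature problems}, arXiv:2304.12839.

\bibitem{LWX} S.~Lin, H.~Wang and G.~Xu, \emph{Eigenvalues on spheres}, arXiv:2607.11544.

\bibitem{palasek} S.~Palasek, \emph{A shrinking torus without rotational symmetry}, arXiv:2611.41789.

\bibitem{peng} P.~Peng, \emph{On the uniqueness of Angenent's torus among reflection-symmetric self-shrinkers of revolution}, arXiv:2612.06287.

\bibitem{schneider} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{lens} O.~C. Schn\"urer, A.~Azouani, M.~Georgi, J.~Hell, N.~Jangle, A.~Koeller, T.~Marxen, S.~Ritthaler, M.~S\'aez, F.~Schulze and B.~Smith, \emph{Evolution of convex lens-shaped networks under the curve shortening flow}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2265--2294.

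\bibitem{SW} F.~Schulze and B.~White, \emph{A local regularity theorem for mean curvature flow with triple edges}, J. Reine Angew. Math. \textbf{758} (2020), 281--305.

\end{thebibliography}

\end{document}
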